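\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title{On the cohomology of the absolute de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30; Secondary 13F35, 19D55}
\keywords{de Rham-Witt, prismatic cohomology, Breuil-Kisin cohomology}

\begin{abstract}
We show that the absolute $p$-typical de Rham-Witt complex of a smooth algebra over an arbitrary $\Zp$-algebra is a base change of prismatic cohomology. For $p$ odd the answer is crystalline. For $p=2$ it is not: the complex of level two of a smooth scheme over $\Z_2$ computes Breuil-Kisin cohomology modulo $u^2-4u$. This gives an upper bound for the mod $2$ Betti numbers of the generic fibre which improves the one given by de Rham cohomology, and which is an equality in degree one.
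\end{abstract}
\maketitle

\section{Introduction}

The de Rham-Witt complex of Bloch, Deligne, and Illusie computes the crystalline cohomology of a smooth algebra over a perfect field of characteristic $p$ (see \cite{Bl}, \cite{I}). Hesselholt and Madsen \cite{HM} extended the complex to all $\Zp$-algebras for $p$ odd, and Costeanu \cite{C} did so for $p=2$. These absolute complexes $W_n\Omega^*_A$ are the initial examples of the structure carried by the groups $\operatorname{TR}^n_*(A;p)$, and they have mostly been studied one degree at a time. In this paper we determine what they compute as complexes.

For $p=2$ the question needs a word of explanation. The element $\iota=d[-1]/[-1]$, which is killed by $2$, enters the relations
\[FdV=d+\iota,\qquad dd=\iota d,\]
so $d$ is not a differential. Costeanu showed how to correct this \cite[Proposition 3.2]{C}. We put $\iota=0$ for $p$ odd.

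\begin{defn}
For a $\Zp$-algebra $A$, we denote by $C_n(A)$ the graded-commutative differential graded ring $W_n\Omega^*_A$ with the differential
\[\partial\omega=d\omega+q\,\iota\,\omega,\qquad \omega\in W_n\Omega^q_A,\]
and by $C_n(A)^\wedge$ its derived $p$-completion.
\end{defn}

The complex $C_n(\Zp)^\wedge$ has cohomology only in degree zero, where it is the ring
\[\Lambda_n=\bigoplus_{i=0}^{n-1}\Z_p\cdot p^iV^i(1)\subset W_n(\Z_p).\]
Let $\fS=\Z_p[[u]]$, with $\varphi(u)=u^p$, and let $\Delta_A$ be the derived prismatic cohomology of $A$ relative to the Breuil-Kisin prism $(\fS,(p-u))$, in the sense of Bhatt and Scholze \cite{BS}. We make $\Lambda_n$ an $\fS$-algebra by
\begin{equation}\label{upsilon}
u\longmapsto\begin{cases}0,&\text{if $p$ is odd,}\\ 2-2[-1]=4-2V(1),&\text{if $p=2$.}\end{cases}
\end{equation}

\begin{thm}\label{main}
Let $p$ be any prime and $n\geq1$. There are maps of $E_\infty$-rings $\Delta_A\to C_n(A)^\wedge$, natural in the $\Zp$-algebra $A$ and given by \eqref{upsilon} for $A=\Zp$, such that for every smooth ring homomorphism $S\to A$ the induced map
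\[C_n(S)^\wedge\hot^L_{\Delta_S}\Delta_A\longrightarrow C_n(A)^\wedge\]
is an equivalence.
\end{thm}

For a smooth proper scheme $X$ over $\Z_p$ and $n\geq2$, the theorem gives
\[R\Gamma(X,W_n\Omega^*_X)^\wedge\simeq
\begin{cases}
R\Gamma_{\dR}(X/\Z_p)^{\oplus n},&\text{if $p$ is odd,}\\
R\Gamma_\Delta(X/\fS)/(u^2-4u)\ \oplus\ R\Gamma_{\dR}(X/\Z_2)^{\oplus(n-2)},&\text{if $p=2$.}
\end{cases}\]
So at the prime $2$ a complex defined by generators and relations sees a part of Breuil-Kisin cohomology that lies beyond de Rham cohomology. It is known \cite{BMS1} that the mod $2$ Betti numbers of the generic fibre are at most the de Rham Betti numbers of the special fibre, and that the inequality can be strict in degree one. We obtain a sharper inequality in all degrees, and in degree one the formula
\[\dim H^1(X,W_2\Omega^*_X\otimes^L\F_2)=\dim H^1_{\dR}(X_{\F_2})+\dim H^1_{\text{\rm\'et}}(X_{\overline{\Q}_2},\F_2).\]

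The closest earlier results are those of Langer and Zink \cite{LZ}, who proved that their relative complex computes crystalline cohomology, and of Hesselholt \cite{He1}, who compared the absolute and the relative complexes for $p$ odd and obtained a Gauss-Manin connection. For $p$ odd, $\Delta$ may be replaced in Theorem \ref{main} by derived de Rham cohomology, and the theorem is then a derived form of their results, with no hypothesis on the base. Its main content is the case $p=2$, where the crystalline statement is false (Corollary \ref{notcrys}). The proof rests on Costeanu's observation that $\iota$ measures the failure of $d$ to respect divided powers \cite[Lemma 3.7]{C}. We match this failure with a derivation coming from the Witt vector $[-1]$. The idea that units in the Witt vectors act on de Rham cohomology is due to Drinfeld; see \cite{BL}, \cite{LM}. For other links between de Rham-Witt and prismatic theory see \cite{Mo}, \cite{Z}. We do not treat log-rings, and we do not compute $\operatorname{TR}$, or $C_n(S)$ for a ramified base $S$.

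Section 2 collects the results that we quote. In Section 3 we show that the de Rham-Witt complex of a smooth algebra is a base change of its left Kan extension from polynomial rings. In Section 4 we compute this Kan extension and prismatic cohomology on a class of rings for which both are discrete. They turn out to be the kernel of the same connection. The theorem follows by descent, and we then give the application. Two appendices contain elementary verifications.

All rings are $\Zp$-algebras. Quotients of complexes by ring elements are derived, and $\hot$ is the $p$-completed tensor product. The level $n$ is fixed, and we write $C$ and $\Lambda$ for $C_n$ and $\Lambda_n$. References to \cite{C} use the numbering of the arXiv version.

\section{Generalities: Witt vectors, divided powers, and prismatic cohomology}

We write $B=C(\Zp)$. By \cite[Example 1.2.4]{HM} and \cite[Section 4.1]{C},
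\[B^0=\bigoplus_{i=0}^{n-1}\Zp\cdot V^i(1),\qquad B^1=\bigoplus_{i=1}^{n-1}\Z/p^i\cdot dV^i(1),\qquad B^q=0\quad(q\geq2).\]
Hence $B^\wedge\simeq\Lambda$. For $p$ odd one has $V^i(1)dV^i(1)=0$. For $p=2$ one has $[-1]=-1+V(1)$ and
\begin{equation}\label{Bformulas}
\iota V^i(1)=\sum_{s=i+1}^{n-1}2^{s-1}dV^s(1)\quad(i\geq0),\qquad V^i(1)dV^i(1)=\iota V^i(1)\quad(i\geq1).
\end{equation}

The rings $\Lambda/p$ and $W_n(\Z_p)/p$ are local Artinian with residue field $\F_p$. So if $M$ is a derived $p$-complete complex of $\Lambda$-modules, then $M/p$ has a natural finite filtration with quotients $M\otimes^L_\Lambda\F_p$. In particular, equivalences between such complexes are detected by $-\otimes^L_\Lambda\F_p$. If $M\otimes^L_\Lambda\F_p$ is discrete, lifting a basis shows that $M$ is the $p$-completion of a free module.

If $A\to A'$ is \'etale, then so is $W_n(A)\to W_n(A')$. This map commutes with arbitrary base change in $A$, and with base change along Frobenius and restriction. These are theorems of van der Kallen and Borger; see \cite[Section 1]{He2} and \cite[Theorem 10.4]{BMS1}. Moreover, by \cite[Theorem C]{He2},
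\begin{equation}\label{etale}
W_n(A')\otimes_{W_n(A)}W_n\Omega^q_A\cong W_n\Omega^q_{A'}.
\end{equation}

For a $\delta$-ring $T$ we write $s:T\to W(T)$ for the ring homomorphism with ghost components $(a,\varphi a,\varphi^2a,\dots)$. In a $p$-torsion-free ring we put $\gamma(y)=y^p/p$ whenever this makes sense. The divided power algebra $\Zp\langle t\rangle$ is generated by the iterates $t_j=\gamma^j(t)$, $j\geq0$.

\begin{defn}
A presentation of a ring $R$ is an isomorphism $R\cong P/(x)$, where $P=\Zp[Y_\beta^{1/p^\infty}]$ for some set of variables $Y_\beta$, and $x=(x_\alpha)$ is a family of elements that makes $P$ a free module over the polynomial ring $\Zp[t_\alpha]$, via $t_\alpha\mapsto x_\alpha$.
\end{defn}

We give $P$ the Frobenius lift $\varphi(Y_\beta)=Y_\beta^p$, which is bijective. We write $\dR_A$ for the $p$-completed derived de Rham cohomology of $A$ over $\Zp$. We use the following standard facts. They extend from finite to infinite families $x$ by filtered colimits.

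\begin{itemize}
\item[(F1)] If $R=P/(x)$ is a presentation, then $\dR_R$ is the $p$-completion $D$ of the divided power envelope $P[x_\alpha^k/k!]\subset P[1/p]$ \cite[Corollary 3.40]{Bh}. It is $p$-torsion-free, and it is equal to the $\delta$-ring $P\{\varphi(x)/p\}^\wedge$ \cite[Corollary 2.39]{BS}.
\item[(F2)] In the same situation $\Delta_R$ is the $(p,u)$-completed prismatic envelope $(\fS\otimes P)\{x/(p-u)\}^\wedge$. It is $(p,u)$-completely flat over $\fS$, and $\Delta_R/u=P\{x/p\}^\wedge$ \cite[Proposition 3.13, Example 7.9]{BS}.
\item[(F3)] The functors $\dR$ and $\Delta$ are the completed left Kan extensions of their restrictions to finitely generated polynomial rings, and they satisfy descent for quasisyntomic covers \cite[Example 5.12]{BMS2}, \cite[Section 7]{BS}. For $A$ smooth over $\Zp$ one has $\dR_A/p\simeq\Omega^*_{A/p}$.
\end{itemize}

\begin{lemma}\label{rigid}
Let $T$ be a $p$-complete ring and $\mathfrak a$ an ideal whose image in $T/p$ is nilpotent. Two ring homomorphisms $P\to T$ that agree modulo $\mathfrak a$ are equal.
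\end{lemma}
\begin{proof}
If $a\equiv b$ modulo $\mathfrak a$, then $a^{p^m}-b^{p^m}$ tends to zero as $m\to\infty$, uniformly in $a$ and $b$. Every monomial in $P$ is a $p^m$-th power for all $m$.
\end{proof}

\section{The derived de Rham-Witt complex}

\subsection{Polynomial extensions}
We write $t$ also for the Teichm\"uller representative $[t]$. By \cite[Theorem B]{HM} and \cite[Theorem 4.3]{C}, every element of $W_n\Omega^*_{A[t]}$ is uniquely a finite sum of elements of the four types
\[a\,t^j,\qquad b\,t^{k-1}dt,\qquad V^r(c\,t^l),\qquad dV^r(e\,t^l),\]
where $j\geq0$, $k,r,l\geq1$, $p\nmid l$, and the coefficients lie in the de Rham-Witt complex of $A$ of the appropriate level. One has $dt\cdot dt=\iota\,t\,dt$ \cite[Lemma 4.2]{C}, and $\partial(dt)=2\iota\,dt=0$. So for $A=\Zp$ the first two types form a differential graded subring
\[E=B[t]\oplus B[t]\,dt\subset C(\Zp[t]).\]

\begin{lemma}\label{poly}
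For every ring $A$ the map $C(A)\otimes_BE\to C(A[t])$ is an injective quasi-isomorphism, and its source computes the derived tensor product.
\end{lemma}
\begin{proof}
The map is an isomorphism onto the span of the first two types. Let $T$ be the span of the third type. In degree $q$,
\[\partial V^r(c\,t^l)=dV^r(c\,t^l)+q\,V^r(\iota c\,t^l).\]
So $\partial$ is injective on $T$, and the last two types span the acyclic complex $T\oplus\partial T$.

For $k\geq1$ put $\omega_k=[-1]^{k-1}t^{k-1}dt$. Since $\partial(t^{k-1}dt)=(k-1)\iota\,t^{k-1}dt$, we have $\partial\omega_k=2(k-1)\iota\,\omega_k=0$. Thus $E$ is the direct sum of $B$ and of the $B$-modules $Bt^k\oplus B\omega_k$, and each of the latter is an extension of $B$ by a shift of $B$. This proves the last assertion.
\end{proof}

We also need a resolution of $B$ by divided powers. Write $t^{[k]}=t^k/k!$.

\begin{lemma}\label{PD}
The graded ring $E'=E\otimes_{\Zp[t]}\Zp\langle t\rangle$ is a differential graded $E$-algebra with
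\[\partial t^{[k]}=t^{[k-1]}dt+\binom k2\iota\,t^{[k]}.\]
The augmentation $E'\to B$ is a quasi-isomorphism, and so is every tensor power of it over $B$. Moreover
\begin{equation}\label{tj}
\partial t_1=t^{p-1}dt+\iota\,t_1,\qquad \partial t_{j+1}=t_j^{p-1}\partial t_j\quad(j\geq1).
\end{equation}
\end{lemma}

The proof is in Appendix B.

\subsection{Perfect polynomial rings}
Let $P=\Zp[Y_\beta^{1/p^\infty}]$. The map $P\otimes B^0\to W_n(P)$ induced by $s$ takes $a\otimes V^i(1)$ to $V^i(s(\varphi^ia))$. Since $\varphi$ is bijective it is an isomorphism, and we use it as an identification. Under it $F=\varphi\otimes F$.

\begin{lemma}\label{perfect}
This identification extends to a map of differential graded $B$-algebras $C(P)\to(P\otimes B,1\otimes d)$, which is an equivalence after derived $p$-completion.
\end{lemma}
\begin{proof}
Let $P_k=\Zp[Y_\beta^{1/p^k}]$, and let $E_k\subset C(P_k)$ be the tensor product over $B$ of one copy of $E$ for each variable $Y_\beta^{1/p^k}$. The colimit of the $E_k$ is a differential graded subring of $C(P)$ that contains $W_n(P)$. It is therefore equal to $C(P)$, by \cite[Theorem A]{HM} and \cite[Proposition 3.4]{C}.

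Let $N_k\subset E_k$ be the differential ideal generated by the elements $d[Y_\beta^{1/p^k}]$. Then $E_k/N_k=P_k\otimes B$. The graded $B$-module $N_k$ is free on monomials, and each of them maps into $pN_{k+1}$. So $N_k\to N_{k+1}$ is $p$ times an additive map, and $p$ is invertible on the colimit of the $N_k$.
\end{proof}

\subsection{A base change result}
Let $L$ be the $p$-completed left Kan extension of $C$ from finitely generated polynomial $\Zp$-algebras to all animated $\Zp$-algebras. It takes values in $p$-complete $E_\infty$-algebras over $\Lambda$, and for a ring $A$ there is a natural map $L(A)\to C(A)^\wedge$. By Lemma \ref{poly}, $L$ preserves finite coproducts of polynomial rings, and hence it preserves all colimits. Since $E\otimes_B\Zp=\Omega^*_{\Zp[t]}$, restriction to level one gives a natural equivalence
\begin{equation}\label{LdR}
L(A)\hot^L_{\Lambda}\Z_p\simeq\dR_A,
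\end{equation}
where $\Lambda\to\Z_p$ is the ghost component $w_0$.

\begin{prop}\label{basechange}
\begin{itemize}
\item[(i)] If $A$ is a filtered colimit of smooth $\Zp$-algebras, then $L(A)\simeq C(A)^\wedge$.
\item[(ii)] If $S\to A$ is smooth, then $C(S)^\wedge\hot^L_{L(S)}L(A)\simeq C(A)^\wedge$.
\end{itemize}
\end{prop}
\begin{proof}
Both statements can be checked modulo $p$. A model for $C(A)/p$ is the differential graded ring $K(A)=C(A)\oplus eC(A)$, where $e$ has degree $-1$, $e^2=0$, and $\partial e=p$. Write $W(A)$ for $W_{n+2}(A)$ in this proof, and consider the ring homomorphism
\[h:W(A)\to K(A),\qquad h(a)=F^2a-e\,pF^2da.\]
Its values are closed, because $dF^2=p^2F^2d$ and $\partial(F^2da)=\iota F^2da$ is killed by $p$. So $K(A)$ is naturally a differential graded $W(A)$-algebra. On the graded modules $eC(A)$ and $K(A)/eC(A)$ the action is through $F^2$. Hence \eqref{etale} shows that, for $A\to A'$ \'etale,
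\begin{equation}\label{Ketale}
W(A')\otimes_{W(A)}K(A)\cong K(A').
\end{equation}

(i) We may assume that $A$ is smooth. The restriction map $K(A)\otimes^L_B\Zp\to\Omega^*_A/p$ is $W(A)$-linear and commutes with \'etale base change. It is an equivalence for polynomial rings by Lemma \ref{poly}. Zariski locally $A$ is \'etale over a polynomial ring, so it is an equivalence for $A$. Now \eqref{LdR} and (F3) show that $L(A)\to C(A)^\wedge$ is an equivalence after applying $-\otimes^L_\Lambda\F_p$, which suffices.

(ii) The functor $W$ commutes with sifted colimits, so $\bar L(A)=L(A)/p$ is also a $W(A)$-algebra. Every \'etale map $A\to A'$ is the base change of an \'etale map $A_0\to A_0'$ with $A_0$ a finitely generated polynomial ring: write $A'$ by $m$ equations in $m$ variables with invertible Jacobian, and make the coefficients generic. Since $L$ preserves pushouts, (i) and \eqref{Ketale} give
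\[\bar L(A')\simeq\bar L(A)\otimes^L_{K(A_0)}K(A_0')\simeq\bar L(A)\otimes_{W(A_0)}W(A_0')\simeq\bar L(A)\otimes_{W(A)}W(A').\]
So the $W(A)$-linear map $K(S)\otimes^L_{\bar L(S)}\bar L(A)\to K(A)$ commutes with \'etale base change in $A$. For $A=S[t_1,\dots,t_m]$ it is an equivalence by Lemma \ref{poly}, and the general case follows as in (i).
\end{proof}

\section{Computations}

In the first two subsections we fix a presentation $R=P/(x)$, and we put $D=\dR_R$. We often omit the index $\alpha$, so that $x$ denotes any member of the family. We write
\[x_j=\gamma^j(x),\qquad z=\varphi(x)/p,\qquad s(z)=(z_0,z_1,z_2,\dots)\in W(D).\]
By (F1) the elements $z_k$, for all $\alpha$ and $k$, generate $D$ topologically as a $P$-algebra.

\subsection{Two specializations of prismatic cohomology}
The ring $W(D)$ is a $p$-torsion-free, $p$-complete $\delta$-ring. By (F2) there is a map of $\delta$-rings $\Delta_R\to W(D)$ with
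\[u\mapsto0,\qquad a\mapsto s(\varphi a)\quad(a\in P),\qquad x/(p-u)\mapsto s(z).\]
Let $\rho_0:\Delta_R\to D$ be its first coordinate. It induces the isomorphism
\[\Delta_R/u=P\{x/p\}^\wedge\xrightarrow{\ \sim\ }P\{\varphi(x)/p\}^\wedge=D\]
that extends the automorphism $\varphi$ of $P$. This is the crystalline comparison isomorphism of \cite{BS}.

For the rest of this subsection let $p=2$. By Lemma \ref{unit} we have $2-[4]=2w$ for a unit $w\in W(\Z_2)$ whose image in $W(\Z/4)$ is $[-1]$. So there is a second map of $\delta$-rings $\Delta_R\to W(D)$, with
\[u\mapsto[4],\qquad a\mapsto s(\varphi a),\qquad x/(2-u)\mapsto w^{-1}s(z).\]
Let $\rho_4:\Delta_R\to D$ be its first coordinate.

\begin{prop}\label{theta}
There is a $P$-linear derivation $\theta$ of $D/2$ such that $\rho_4\equiv\rho_0+2\theta\rho_0$ modulo $4$. It satisfies $\theta^2=\theta$ and
\begin{equation}\label{thetaformula}
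\theta(x_{j+1})=x_j\theta(x_j)+\varphi(x_j)/2\qquad(j\geq0).
\end{equation}
\end{prop}
\begin{proof}
Modulo $4$ the map $\rho_4$ kills $u$, so it equals $\sigma\rho_0$ for a $P$-algebra endomorphism $\sigma$ of $D/4$. A map of $\delta$-rings $\Delta_R\to W(D)$ with first coordinate $\rho$ is equal to $W(\rho)\circ s$. Evaluating our two maps on $x/(2-u)$, we find in $W(D/4)$
\[(\sigma z_0,\sigma z_1,\sigma z_2,\dots)=[-1]\cdot(z_0,z_1,z_2,\dots)=(-z_0,z_1,z_2,\dots).\]
Hence $\sigma$ is the identity modulo $2$, and $\sigma=1+2\theta$ for a $P$-linear derivation $\theta$ with
\[\theta(z_0)=z_0,\qquad\theta(z_k)=0\quad(k\geq1).\]
In characteristic $2$ the square of a derivation is a derivation, so $\theta^2=\theta$.

For $a=(a_0,a_1,\dots)\in W(D)$ put
\[\lambda_j(a)=\sum_{i=0}^ja_i^{2^{j-i}-1}\theta(a_i)\in D/2.\]
This is the contraction of $\theta$ with the integral form $2^{-j}dw_j$, where $w_j$ is the ghost polynomial. So $\lambda_j$ is additive. Clearly $\lambda_{j+1}(Va)=\lambda_j(a)$. We have $\lambda_j(s(z))=z^{2^j}$, and $\lambda_j(s(x))=0$ because the coordinates of $s(x)$ lie in $P$.

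Now take $a=s(x)-Vs(z)$. Its ghost components are $(x,0,0,\dots)$, so by Lemma \ref{ghost} each $a_i$ is an odd multiple of $x_i$. Since $x_i^2=2x_{i+1}$ vanishes in $D/2$, we obtain
\[\theta(x_{j+1})+x_j\theta(x_j)=\lambda_{j+1}(a)=\lambda_j(s(z))=z^{2^j}.\]
Finally $x_j=x^{2^j}/2^{2^j-1}$ gives $\varphi(x_j)=2z^{2^j}$.
\end{proof}

\subsection{A connection and its horizontal sections}
Let $p$ be arbitrary again, and put $\theta=0$ if $p$ is odd. We make $N=D\otimes B$ a differential graded $B$-algebra by
\[\nabla(f\otimes b)=f\otimes db+\theta(f)\otimes\iota b.\]
This is defined because $2\iota=0$, and $\nabla^2=0$ because $B^2=0$. We write
\[\cD=N^0=D\otimes B^0,\qquad H=\ker(\nabla:\cD\to N^1).\]
The ring $\cD$ is the $p$-completion of a free $W_n(\Z_p)$-module, and its reduction modulo the maximal ideal of $W_n(\Z_p)$ is $D/p$.

\begin{lemma}\label{horizontal}
Let $M$ be the $p$-completion of a free $\Lambda$-module, and let $f:M\to H$ be a $\Lambda$-linear map that induces an isomorphism $M\otimes_\Lambda\F_p\to D/p$. Then $f$ is an isomorphism.
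\end{lemma}
\begin{proof}
Let $(m_i)$ be a topological basis of $M$. The elements $f(m_i)$ lift a basis of $D/p$, so they are a topological basis of $\cD$ over $W_n(\Z_p)$. Now $\nabla(\sum f(m_i)b_i)=\sum f(m_i)\,db_i$ vanishes if and only if every $b_i$ lies in $\Lambda$.
\end{proof}

\begin{prop}\label{prismside}
There is an isomorphism of $\Lambda$-algebras $\rho:\Delta_R\otimes^L_{\fS}\Lambda\to H$ which is given by $\varphi$ on $P$, and whose reduction $\Delta_R/(p,u)\to D/p$ is that of $\rho_0$.
\end{prop}
\begin{proof}
For $p$ odd put $\rho(f)=\rho_0(f)\otimes1$. For $p=2$ let $\varepsilon=1-[-1]$, which has ghost components $(2,0,\dots,0)$, and put
\[\rho(f)=\rho_0(f)\otimes1+b\otimes\varepsilon,\qquad b=\frac{\rho_4(f)-\rho_0(f)}2.\]
The ghost components of $\rho$ are $(\rho_4,\rho_0,\dots,\rho_0)$, so $\rho$ is a ring homomorphism, and $\rho(u)=2\varepsilon$ as in \eqref{upsilon}. By Proposition \ref{theta} we have $\theta\rho_0(f)\equiv b\equiv\theta(b)$ modulo $2$. Since $d\varepsilon=(\varepsilon-1)\iota$,
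\[\nabla\rho(f)=b\otimes\bigl(\iota+(\varepsilon-1)\iota+\varepsilon\iota\bigr)=0.\]
In both cases $\rho$ extends to a map $\Delta_R\otimes^L_\fS\Lambda\to H$. By (F2) the source is the completion of a free $\Lambda$-module, and Lemma \ref{horizontal} applies.
\end{proof}

We now show that $L(R)$ is the same ring $H$. Let $J\subset\cD$ be the ideal generated by all the $x_j$ and by the $V^i(1)$ with $i\geq1$. It is stable under $\gamma$, since $\gamma$ takes each generator into $J$. It contains the Teichm\"uller representatives $[x]\in W_n(P)=P\otimes B^0$, since $[x]-s(x)$ lies in the image of $V$.

The map $F=\varphi\otimes F$ takes $\cD$ to the corresponding ring of level $n-1$. It is the $p$-th power map modulo $p$, so $F(y)$ is divisible by $p$ for $y\in J$. By \eqref{Bformulas} we have $\iota V^{n-1}(1)=0$, so the product of $\iota$ with an element of level $n-1$ is a well-defined element of $N^1$.

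\begin{lemma}\label{defect}
For all $y\in J$,
\[\nabla\gamma(y)=y^{p-1}\nabla y+\iota\,F(y)/p.\]
\end{lemma}
\begin{proof}
Put $\kappa(y)=\nabla\gamma(y)-y^{p-1}\nabla y$. The Leibniz rule gives $\kappa(y+y')=\kappa(y)+\kappa(y')$ and $\kappa(ay)=a^p\kappa(y)$ for $a\in\cD$. The function $\iota F(y)/p$ has the same two properties. So it suffices to treat the generators of $J$.

For $y=x_j$ both functions vanish if $p$ is odd, and for $p=2$ their equality is \eqref{thetaformula}. For $y=V^i(1)$ we have $\gamma(y)=p^{i(p-1)-1}y$. If $p$ is odd, then $i(p-1)-1\geq i$ and $y\,dy=0$, so $\kappa(y)=0$. If $p=2$, then \eqref{Bformulas} gives
\[\kappa(y)=2^{i-1}dV^i(1)-\iota V^i(1)=\iota V^{i-1}(1)=\iota F(y)/2.\qedhere\]
\end{proof}

\begin{prop}\label{wittside}
The $E_\infty$-ring $L(R)$ is discrete, and there is an isomorphism of $\Lambda$-algebras $L(R)\to H$ whose reduction $L(R)\otimes_\Lambda\F_p\to D/p$ is that of \eqref{LdR}.
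\end{prop}
\begin{proof}
By \eqref{LdR} and (F1), $L(R)$ is the completion of a free $\Lambda$-module.

For each member $x$ of the family, the map $\Zp[t]\to P$, $t\mapsto x$, and Lemma \ref{perfect} give a map of differential graded $B$-algebras $E\to P\otimes B\to N$ with $t\mapsto[x]$. It extends to a map of graded rings $g:E'\to N$ with $g(t_j)=y_j=\gamma^j([x])$. We claim that $g$ commutes with the differentials. If $p=2$, then $F[x]=[x]^2$ gives $F(y_j)/2=2^{2^j-1}y_{j+1}$. So for every $p$, Lemma \ref{defect} gives
\[\nabla y_1=y_0^{p-1}\nabla y_0+\iota\,y_1,\qquad\nabla y_{j+1}=y_j^{p-1}\nabla y_j\quad(j\geq1).\]
Comparing with \eqref{tj}, we see by induction that the derivation $g\partial-\nabla g$ vanishes on all the $t_j$. It also vanishes on $E$, and the claim follows.

Let $\mathbf E$ and $\mathbf E'$ be the tensor products over $B$ of one copy of $E$, respectively $E'$, for each $\alpha$. We have constructed a map from the diagram
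\[P\otimes B\longleftarrow\mathbf E\longrightarrow\mathbf E'\]
of differential graded $B$-algebras to $N$. By Lemmas \ref{poly}, \ref{PD}, and \ref{perfect}, the $p$-completion of this diagram is equivalent to
\[L(P)\longleftarrow L(\Zp[t_\alpha])\longrightarrow L(\Zp).\]
Its pushout is $L(R)$, since $L$ preserves colimits and $P$ is free over $\Zp[t_\alpha]$. The complex $N$ is derived $p$-complete, so we get a map $L(R)\to N$, and on $H^0$ a map $L(R)\to H$.

Base change along $w_0$ turns this map into a $P$-algebra endomorphism of $\dR_R=D$. This is the identity, because $D$ is $p$-torsion-free and has a dense subring contained in $P[1/p]$. Now apply Lemma \ref{horizontal}.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{derived}
For all animated $\Zp$-algebras $A$ there is a natural equivalence of $E_\infty$-algebras over $\Lambda$,
\[\Delta_A\otimes^L_\fS\Lambda\simeq L(A).\]
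\end{thm}
\begin{proof}
Write $G(A)$ for the left hand side. It is complete, since $\Lambda$ is a perfect $\fS$-module. For a ring $R$ with a presentation, Propositions \ref{prismside} and \ref{wittside} give an isomorphism of discrete rings $\psi_R:G(R)\to L(R)$. We show that these isomorphisms commute with every ring homomorphism $R\to R'$ between such rings, whether or not it respects the presentations.

We first check this for $\rho_0$. There are two maps $\Delta_R/u\to\dR_{R'}$ to compare. The composite of the Hodge-Tate structure map $R/p\to\Delta_R/(p,u)$ with $\rho_0$ takes an element to the $p$-th power of any lift of it to $\dR_R/p$. This description is natural in $R$. So the two maps agree on $P$ modulo $p$, and by Lemma \ref{rigid} they agree on $P$. They are then equal, since the target is $p$-torsion-free and the source has a dense subring contained in $P[1/p]$.

Now consider the two maps $G(R)\to L(R')$. By the previous paragraph they agree modulo the maximal ideal of $\Lambda$. By Lemma \ref{rigid} they agree on $P\otimes\Lambda$. The subring $H\subset\cD$ is open, since it contains $p^n\cD$. So the elements of $G(R)\cong H$ that lie in $(P\otimes\Lambda)[1/p]$ are dense. As $L(R')$ is $p$-torsion-free and $p$-complete, the two maps are equal.

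Next let $A=\Zp[X_1,\dots,X_m]$. The quasisyntomic cover
\[A\longrightarrow\widetilde A=A[Y_a^{1/p^\infty}:a\in A]/(Y_a-a)\]
is functorial in $A$. Each term $\widetilde A^j$ of its \v Cech nerve has a presentation. Indeed, take variables $Y_{a,l}$ for $a\in A$ and $0\leq l\leq j$, and take the elements
\[x_{a,l}=Y_{a,l}-a(Y_{X_1,0},\dots,Y_{X_m,0}),\qquad(a,l)\neq(X_1,0),\dots,(X_m,0).\]
These are part of a system of polynomial generators of $\Zp[Y_{a,l}]$, and $P$ is free over that ring.

The functors $G/p$ and $L/p$ have finite filtrations with quotients $\Delta/(p,u)$ and $\dR/p$ respectively. So by (F3) both $G$ and $L$ satisfy descent for this cover, and we obtain an equivalence
\[G(A)\simeq\operatorname{Tot}G(\widetilde A^\bullet)\xrightarrow{\ \psi\ }\operatorname{Tot}L(\widetilde A^\bullet)\simeq L(A),\]
natural in the polynomial ring $A$. Both functors are completed left Kan extensions from such rings, and the theorem follows.
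\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the composite $\Delta_A\to\Delta_A\otimes^L_\fS\Lambda\simeq L(A)\to C(A)^\wedge$. By Theorem \ref{derived} we have $L(S)\hot^L_{\Delta_S}\Delta_A\simeq L(A)$. So the assertion is Proposition \ref{basechange}(ii).
\end{proof}

\subsection{Smooth proper schemes over $\Z_p$}
Let $X$ be smooth and proper over $\Z_p$. We write $R\Gamma_\Delta(X/\fS)$ for the prismatic cohomology of its $p$-adic completion. This is a perfect complex of $\fS$-modules. Its reduction modulo $u$ is $R\Gamma_{\dR}(X/\Z_p)$, and the $i$-th cohomology of its reduction modulo $p$ has rank $\dim H^i_{\text{\'et}}(X_{\overline\Q_p},\F_p)$ over $\F_p[[u]]$ \cite[Theorem 1.8]{BS}. Hypercohomology of $W_n\Omega^*_X$ is taken with the differential $\partial$.

\begin{thm}\label{proper}
There is a natural multiplicative equivalence
\[R\Gamma(X,W_n\Omega^*_X)^\wedge\simeq R\Gamma_\Delta(X/\fS)\otimes^L_\fS\Lambda_n.\]
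As a complex this is $R\Gamma_{\dR}(X/\Z_p)^{\oplus n}$ if $p$ is odd. If $p=2$ and $n\geq2$, it is
\[R\Gamma_\Delta(X/\fS)/(u^2-4u)\ \oplus\ R\Gamma_{\dR}(X/\Z_2)^{\oplus(n-2)}.\]
\end{thm}
\begin{proof}
By N\'eron desingularization, a smooth $\Z_p$-algebra is a filtered colimit of smooth $\Zp$-algebras. So the first assertion follows from Proposition \ref{basechange}(i) and Theorem \ref{derived}, applied to a finite affine cover. For $p$ odd, $u$ acts by zero on $\Lambda_n$. For $p=2$ it acts by $4-2V(1)$, which kills $V^i(1)$ for $i\geq1$. Hence $1$ and $2V(1)$ span a copy of $\fS/(u^2-4u)$, and each of the other basis elements spans a copy of $\fS/u$.
\end{proof}

Now let $p=2$, and put
\begin{gather*}
e_i=\dim H^i_{\text{\'et}}(X_{\overline\Q_2},\F_2),\qquad d_i=\dim H^i_{\dR}(X_{\F_2}),\\
h_i=\dim H^i(X,W_2\Omega^*_X\otimes^L\F_2).
\end{gather*}

\begin{thm}\label{betti}
For all $i$ one has $e_i\leq h_i-d_i\leq d_i$. Moreover $e_1=h_1-d_1$.
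\end{thm}
\begin{proof}
Let $M=R\Gamma_\Delta(X/\fS)/2$, a perfect complex over $\F_2[[u]]$. Let $a_i$ be the number of cyclic summands of the torsion submodule of $H^i(M)$, and let $a_i'\leq a_i$ be the number of those of length at least two. Since $d_i=\dim H^i(M/u)$, and $h_i=\dim H^i(M/u^2)$ by Theorem \ref{proper}, we have
\[d_i=e_i+a_i+a_{i+1},\qquad h_i-d_i=e_i+a'_i+a'_{i+1}.\]
This proves the inequalities. Since $d_0=e_0$, we have $a_1=0$. It remains to show that $a_2'=0$. This is a bound of the kind proved by Li and Liu \cite{LL}, and we recall the argument.

On the level of sheaves on the completion of $X$, the Frobenius identifies $\varphi^*\Delta$ with $L\eta_{2-u}\Delta$ \cite[Theorem 15.3]{BS}. So its cone $Q$ has a finite filtration with quotients $\tau^{>j}(\Delta/(2-u))$, $j\geq0$. By the Hodge-Tate comparison the cohomology sheaves of these quotients are vector bundles. It follows that $Q/2$ lies in degrees $\geq1$, and that its first cohomology sheaf is killed by $u$. Therefore $u$ kills $H^1(X,Q/2)$, and with it the kernel of
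\[\varphi^*H^2(M)\longrightarrow H^2(M).\]
If the torsion of $H^2(M)$ has annihilator $(u^r)$, then that of $\varphi^*H^2(M)$ has annihilator $(u^{2r})$. We conclude that $2r\leq r+1$, so $r\leq1$.
\end{proof}

\begin{cor}\label{notcrys}
There is a smooth projective surface $X$ over $\Z_2$ for which $R\Gamma(X,W_2\Omega^*_X)^\wedge$ is not isomorphic to $R\Gamma_{\dR}(X/\Z_2)^{\oplus2}$.
\end{cor}
\begin{proof}
By \cite[Theorem 2.1]{BMS1} there is such a surface whose geometric generic fibre has torsion-free $2$-adic cohomology, while $H^2_{\mathrm{crys}}(X_{\F_2})$ has torsion subgroup $\Z/2$. For it $d_1=e_1+1$. By Theorem \ref{betti}, $h_1=2d_1-1$.
\end{proof}

\section{Appendix A: Two lemmas on $2$-typical Witt vectors}

\begin{lemma}\label{unit}
There is a unit $w\in W(\Z_2)$ with $2w=2-[4]$, and its image in $W(\Z/4)$ is $[-1]$.
\end{lemma}
\begin{proof}
The ghost components of $w$ must be $1-2^{2^{i+1}-1}$. We look for $w$ in the form $[-1]+a$. Then $a_0=0$, and for $i\geq1$ we need
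\[2^ia_i=-2^{2^{i+1}-1}-\sum_{j<i}2^ja_j^{2^{i-j}}.\]
Suppose that $a_j\in4\Z_2$ for $j<i$. Since $2^{i+1}-1\geq i+2$ and $j+2^{i-j+1}\geq i+2$, the right hand side is divisible by $2^{i+2}$. So there is a solution $a_i\in4\Z_2$. The vector $w$ is a unit because its first coordinate is $-1$.
\end{proof}

\begin{lemma}\label{ghost}
Let $a$ be a Witt vector over a $2$-torsion-free ring, with ghost components $(x,0,0,\dots)$. Then $a_j=c_j\gamma^j(x)$ for odd integers $c_j$.
\end{lemma}
\begin{proof}
We have $c_0=1$, and $\gamma^i(x)^{2^m}=2^{2^m-1}\gamma^{i+m}(x)$. So the vanishing of the $j$-th ghost component gives
\[c_j=-\sum_{m=1}^j2^{2^m-1-m}\,c_{j-m}^{2^m}.\]
The exponent $2^m-1-m$ is zero for $m=1$ and positive for $m\geq2$.
\end{proof}

\section{Appendix B: The divided power resolution}

We prove Lemma \ref{PD}. For $p$ odd, $E'$ is the tensor product of $B$ with the usual divided power de Rham complex, and the lemma is clear. Let $p=2$.

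The formula for $\partial t^{[k]}$ is the sum of the usual derivation $t^{[k]}\mapsto t^{[k-1]}dt$ and the map $t^{[k]}\mapsto\binom k2\iota\,t^{[k]}$. The second map is a derivation, because
\[\binom{k+l}k\left(\binom{k+l}2-\binom k2-\binom l2\right)=kl\binom{k+l}k\]
is always even. It vanishes on $t$. So together with the differential of $E$ the formula defines a derivation of $E'$. Using $dt\cdot dt=\iota\,t\,dt$ and $\iota^2=0$, we find
\[\partial\partial t^{[k]}=\left((k-1)+\binom{k-1}2+\binom k2\right)\iota\,t^{[k-1]}dt=2\binom k2\iota\,t^{[k-1]}dt=0.\]
Since $\partial\partial$ is a derivation, it is zero.

The kernel of $E'\to B$ is free over $B$ on the elements $t^{[k]}$ and $\partial t^{[k]}$, $k\geq1$. It is therefore $B$-linearly contractible, which proves the assertion about the augmentation and its tensor powers.

Finally, $t_j$ is a unit multiple of $t^{[2^j]}$, and $\binom{2^j}2$ is odd only for $j=1$. So $\partial t_j$ differs from the usual derivative only for $j=1$, and there by $\iota\,t_1$. Since $\iota\,t_1^2=2\iota\,t_2=0$, this gives \eqref{tj}.

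\end{document}
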